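# Line shape analysis of Λ(1405): when a single Σπ spectrum determines the pole structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mass spectrum records only the modulus of an amplitude, so it need not fix the poles behind it. The Λ(1405) is a case in point. Neural networks trained on 19 or 20 structures of at most three poles have assigned different structures to the CLAS spectra, and they misclassify part of their own synthetic data. Here we solve the underlying noise-free classification problem for any number of poles. In the independent-pole model used to train these networks, we prove that the line shape determines every pole and its Riemann sheet whenever the inelastic term is present. Twelve randomly placed values suffice for the 19 original structures. We then allow any unitary two-channel amplitude with simple poles and unknown analytic production vertices. One line shape still determines the inelasticity, the number of poles and their energies. The only ambiguity in the poles is an exchange of sheets II and IV, and we find exactly when it occurs. Lastly, we give a test that bounds the number of sheet-II poles from below using data with errors. We do not reanalyze the CLAS data.

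## 1. Introduction

The Λ(1405) has been linked to the $\overline KN$ interaction since the work of Dalitz and Tuan [1]. Chiral coupled-channel dynamics produces two poles on the second Riemann sheet [2], while a uniformized Mittag-Leffler fit describes the spectra with one [3]. Much of the evidence comes from Σπ line shapes such as those of CLAS [4]. These contain an unknown production mechanism and no measured phase.

Chavez and Sombillo [5] treated the question as a classification problem. Their convolutional networks compared 19 structures four at a time, reached f1-scores between 0.81 and 1.00, and selected two sheet-II poles. Pagayon, Chavez and Sombillo [6] extended this to 20 structures, a linear background and all three charge channels. Their charge-channel networks have accuracies of 85–89%. They favor two sheet-II poles plus one on sheet III, although the $\Sigma^0\pi^0$ data prefer three on sheet II. A related 35-class problem stayed below 60% accuracy, which was attributed to degenerate line shapes [7].

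Some exact degeneracies are known. Santos and Sombillo [8] found a pair of poles on sheets III and IV that cancels from $T_{11}$, and proposed adding $T_{21}$ to reveal it. Švarc [9] exhibited different unitary matrices with equal intensities at fixed energy. Uniqueness theorems for an analytic function with known modulus on two crossing segments require an angle that is an irrational multiple of π [10]. They do not apply at a threshold, where the angle is π/2. To our knowledge, it has not been established whether a line shape determines its pole structure. We settle this for the model of Refs. [5,6], and then for general production amplitudes.

## 2. Analytic continuation of the line shape

Our aim is to find quantities that the line shape fixes and from which the poles can be read. This involves (2.1) describing the four sheets by reflections of one variable, (2.2) stating the independent-pole model, (2.3) stating the general model, and (2.4) continuing the line shape around the thresholds.

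### 2.1 Uniformized S-matrix

Let $\epsilon_1<\epsilon_2$ be the Σπ and $\overline KN$ thresholds, $q_j^2=s-\epsilon_j^2$ and $\Delta^2=\epsilon_2^2-\epsilon_1^2$. Kato's variable $\omega$ [11] is defined by

$$q_1=\tfrac{\Delta}{2}(\omega+1/\omega),\qquad q_2=\tfrac{\Delta}{2}(\omega-1/\omega).$$

Sheets I and II are the parts of the upper half-plane outside and inside the unit circle. Sheets III and IV are the corresponding parts of the lower half-plane. The physical region consists of the arc $\Gamma_<=\{e^{i\phi}:0<\phi<\pi/2\}$ between the thresholds and the ray $\Gamma_>=\{\omega>1\}$ above them.

For a function $g$ we write

$$g^{(1)}(\omega)=g(-1/\omega),\quad g^{(2)}(\omega)=g(1/\omega),\quad g^{(12)}(\omega)=g(-\omega),\quad \bar g(\omega)=g(-\omega^*)^*.$$

The three reflections reverse $q_1$, $q_2$ and both. They send a point of sheet I to the point with the same $s$ on sheets II, IV and III, respectively. Complex conjugation acts as

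$$g^*=\bar g^{(1)}\ \text{ on }\Gamma_<,\qquad g^*=\bar g^{(12)}\ \text{ on }\Gamma_>. \tag{1}$$

A Jost function $D=\bar D$ gives $S=1+2iT$ through

$$S_{11}=\frac{D^{(1)}}{D},\qquad S_{22}=\frac{D^{(2)}}{D},\qquad S_{12}^2=\frac{R}{D^2},\qquad R=D^{(1)}D^{(2)}-DD^{(12)}.$$

Note that $R^{(1)}=R^{(2)}=-R$. By a *pole* we mean a zero of $D$ at non-real $s$. The conjugate zeros $\omega_0$ and $-\omega_0^*$ count as one pole.

### 2.2 Independent S-matrix pole structures

We use the Jost function in the form given in Refs. [6,8],

$$D=\prod_{m=1}^n D_m,\qquad D_m=\omega^{-2}(\omega-\omega_m)(\omega+\omega_m^*)\,(\omega+i/|\omega_m|)^2. \tag{2}$$

Each $\omega_m$ lies inside sheet II, III or IV and has $\operatorname{Re}\omega_m>0$. The last factor is the regulator. The number $n$ is arbitrary, and poles may coincide. With $A=D^{(1)}-D$, we have $T_{11}=A/(2iD)$ and $T_{21}=\sqrt R/(2iD)$, where we take the principal root. The line shape is

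$$F=C\,|T_{11}+re^{-i\theta}T_{21}|^2+\beta(\sqrt s). \tag{3}$$

Here $C>0$, $r\ge0$, $\theta$ and the polynomial background $\beta$ are all unknown. Ref. [5] has $\beta=0$, and Ref. [6] allows a linear $\beta$.

The function $D$ has no zeros on the closure of sheet I. Substitution shows that $D_m^{(1)}$ is $D_m$ with $\omega_m$ replaced by $1/\omega_m^*$. Hence $S_{11}\to1$ as $\omega\to\infty$. If $D$ has no sheet-II pole, then $D^{(1)}$ is again of the form (2), with sheets III and IV exchanged. We call it the *mirror* of $D$.

### 2.3 General two-channel production amplitudes

Let $\Omega$ be a connected open set in the $s$-plane that is symmetric about the real axis and contains $[\epsilon_1^2,\epsilon_2^2]$. Let $\mathcal R$ be its preimage in the $\omega$-plane. This is connected because $\Omega$ contains both branch points. Nothing is assumed outside $\Omega$, where left-hand cuts and further thresholds may lie. The general model is defined by three conditions.

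- **(H1)** $D=\bar D$ is holomorphic on $\mathcal R$, and $R=-4q_1q_2w^2$ for a real-analytic function $w(s)\not\equiv0$ on $\Omega$.
- **(H2)** The poles are simple, and none lies on sheet I.
- **(H3)** For some holomorphic vector $N=(N_1,\dots,N_L)\not\equiv0$ on $\mathcal R$ with $N^{(1)}=N$,

$$F=q_1\,\|N\|^2/|D|^2. \tag{4}$$

Condition (H1) holds for every real symmetric meromorphic $K$-matrix with $K_{12}\not\equiv0$. Let $a(s)$ be the least common denominator of its entries and its determinant, and let $q=\operatorname{diag}(q_1,q_2)$. Then $D=a\det(1-iqK)$ and $w=aK_{12}$.

Condition (H3) expresses the usual final-state interaction [12]. Indeed, for $t=K(1-iqK)^{-1}$,

$$Dt_{11}=a(K_{11}-iq_2\det K),\qquad Dt_{21}=w,\qquad D(1+iq_1t_{11})=a(1-iq_2K_{22}).$$

None of these changes under $q_1\to-q_1$. Direct production and rescattering with arbitrary complex analytic vertices are therefore included. The components of $N$ allow an incoherent sum, for example over helicities.

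Eq. (3) is not a special case of Eq. (4), because its $T_{21}$ has branch points in $\omega$. The two models need separate proofs.

### 2.4 Invariants for pole-structure inference

Throughout, a prime denotes a second model of the same kind.

In the independent-pole model, Eq. (1) shows that $A$ and $R$ are imaginary on $\Gamma_<$. On a subarc where $R$ keeps its sign, $F=u+v+x+\beta$, with

$$u=-\frac{CA^2}{4DD^{(1)}},\qquad v=\frac{\gamma R}{DD^{(1)}},\qquad x=\frac{cA\sqrt R}{DD^{(1)}}.$$

Here $\gamma=\pm iCr^2/4$ and $c$ are constants. The terms $u$ and $v$ are the two squared amplitudes, and $x$ is their interference.

**Lemma 1.** *If two line shapes (3) agree on a subarc of $\Gamma_<$, then $u=u'$, $v=v'$ and $\beta=\beta'$, where $u,v,u',v'$ are formed on a sufficiently small part of that subarc.*

*Proof.* Since $R^{(2)}=-R$, either $R\equiv0$ or $R$ has a zero of odd order at $\omega=1$. The same holds for $R'$. Continue the identity $F=F'$ toward $\omega=1$, avoiding the zeros of $R$ and $R'$, and then once around that point. The terms $x$ and $x'$ change sign, and all others are unchanged. Hence $u+v+\beta=u'+v'+\beta'$.

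This identity extends to the upper unit semicircle, which reflection (1) maps to itself. Under that reflection $u$ and $\beta$ are even and $v$ is odd. Thus $v=v'$ and $u-u'=\beta'-\beta$. As $\omega\to+\infty$, both $u$ and $u'$ tend to zero, so the polynomial $\beta'-\beta$ vanishes. ∎

In the general model, Eq. (1) shows that $F/q_1$ coincides on $\Gamma_<$ and $\Gamma_>$, respectively, with

$$G_<=\frac{N\cdot\bar N}{DD^{(1)}},\qquad G_>=\frac{N\cdot\bar N^{(2)}}{DD^{(12)}}. \tag{5}$$

The dot denotes the sum over components, without conjugation. Both functions are meromorphic on $\mathcal R$ and not identically zero. Each is therefore fixed by the line shape on any interval of its own region.

Let $\eta^2=D^{(1)}D^{(2)}/(DD^{(12)})$. On $\Gamma_>$ this equals $|S_{11}|^2$, the squared inelasticity.

**Lemma 2.** *For every production vector $N$,*

$$\eta^2=\frac{G_>}{G_>^{(1)}},\qquad 1-\eta^2=\frac{4q_1q_2w^2}{DD^{(12)}}. \tag{6}$$

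*Proof.* Reflection (1) fixes the numerator of $G_>$ and turns its denominator into $D^{(1)}D^{(2)}$. The second identity is (H1). ∎

The first identity is the classical rule that continuation around the lower threshold divides a production amplitude by $S_{11}$, applied to both factors of the intensity. The unknown production vertices cancel.

## 3. Results and discussion

### 3.1 The independent-pole model

**Theorem 1.** *Suppose that two line shapes (3), with any numbers of poles, agree on some interval between the thresholds.*

*(a) They have the same sheet-II poles, with the same multiplicities.*

*(b) If $rT_{21}\not\equiv0$, then either $D'=D$, or there is no sheet-II pole and $D'$ is the mirror of $D$.*

*(c) In the mirror case of (b), the line shapes agree on no interval above the $\overline KN$ threshold.*

*Proof.* (a) We have $u=-C(S_{11}-1)^2/(4S_{11})$. On sheet II, $D^{(1)}$ does not vanish, so $S_{11}$ has no zeros there. The poles of $u$ on that sheet are thus exactly the zeros of $D$, with the same orders. Lemma 1 gives the claim.

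(b) Since $A\equiv0$ would imply $R\equiv0$, neither $u$ nor $v$ vanishes identically. By Lemma 1 the same holds for $u'$ and $v'$. Define

$$y=\frac{S_{11}+1}{S_{11}-1},\qquad y_\pm=\frac{y\pm y^{(2)}}{2}.$$

Direct substitution gives

$$u=\frac{C}{1-y^2},\qquad y_-=-\frac{R}{AA^{(2)}},\qquad \frac vu\left(\frac vu\right)^{(2)}=-\frac{16\gamma^2}{C^2}\,y_-^2 .$$

By Lemma 1, there are nonzero constants $\alpha$ and $\mu=C'/C$ such that

$$y'_-=\alpha y_-,\qquad 1-y'^2=\mu(1-y^2).$$

The part of the second equation that is odd under reflection (2) reads $y'_+y'_-=\mu y_+y_-$. Hence $y'_+=(\mu/\alpha)y_+$. The even part then becomes

$$1-\mu=(\alpha^2-\mu)\left(y_-^2-\frac{\mu}{\alpha^2}\,y_+^2\right). \tag{7}$$

Since $y^{(1)}=-y$, the function $y_+$ is odd in $\omega$ and $y_-$ is even. Their sum $y$ has a pole at infinity, because $S_{11}\to1$. The leading powers of $y_+$ and $y_-$ have opposite parity, so they cannot cancel in the last bracket of Eq. (7). That bracket is therefore unbounded. This forces $\alpha^2=\mu=1$. Thus $C'=C$ and $y'=\pm y$, which means $S'_{11}=S_{11}^{\pm1}$.

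Suppose first that $S'_{11}=S_{11}$, and put $h=D'/D$. Then $h^{(1)}=h$ and $R'=hh^{(2)}R$. The equality $v'=v$ makes $h^{(2)}/h$ constant, and evaluation at $\omega=1$ shows that the constant is 1. So $h$ is invariant under all three reflections.

Now $h$ has no zero or pole on the closure of sheet I, whose reflections cover $\mathbb C\setminus\{0\}$. Since $D$ and $D'$ have leading coefficient 1, $h$ is a power of $\omega$. Invariance then gives $h=1$.

Suppose instead that $S'_{11}=1/S_{11}$. A sheet-II pole of $D$ would be a sheet-II zero of $S'_{11}$, which is impossible. So the mirror of $D$ exists. Passing to it inverts $S_{11}$ and only changes the sign of $R/(DD^{(1)})$. The previous case then gives $D'=D^{(1)}$.

(c) Here $A'=-A$, $R'=-R$, $C'=C$ and $\beta'=\beta$, and $v'=v$ gives $r'=r$. On $\Gamma_>$ the function $R$ is real. On a subinterval where it keeps its sign,

$$F-\beta=\frac{C(|A|^2+r^2|R|)}{4|D|^2}+(\text{rational function})\times\sqrt R,$$

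and the first term is rational in $\omega$ by Eq. (1). For $F'$, the first term has the same numerator over $4|D^{(1)}|^2$. The function $\sqrt R$ is not rational, because it branches at $\omega=1$. So $F=F'$ would force $|D|^2=|D^{(1)}|^2$ on the subinterval. This means $R\equiv0$, a contradiction. ∎

Theorem 1 proves, for any number of poles, that $T_{21}$ removes the ambiguity of Ref. [8]. Its hypothesis is mild. For $n\ge1$, the identity $R\equiv0$ requires two of the $\omega_m$ to have equal or conjugate energies.

The mirror exception does occur. On a subarc where $R\ne0$, passing to the mirror preserves $|D|$ and sends $(A,\sqrt R)$ to $(-A,\pm i\sqrt R)$. A shift of $\theta$ by $\pm\pi/2$ compensates for this. Two of the reported confusions are between mirror structures: one sheet-III pole against one sheet-IV pole [5], and (2 III, 1 IV) against (1 III, 2 IV) [7].

Finitely many values are enough. The counting argument below follows the idea of Sontag [13].

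**Corollary.** *Fix a line shape (3) with at most $n$ poles, $k$ background coefficients and $rT_{21}\not\equiv0$. Put $p=2n+3+k$. Draw $p+1$ energies between the thresholds and two above them, independently and each from a probability density. With probability one, every model with at most $n$ poles and $k$ background coefficients that reproduces these values has $D'=D$.*

*Proof.* We use standard properties of semialgebraic sets [14]. They are closed under projection and complement, and projection does not raise dimension. A family with finite fibers has dimension at most that of its base. A semialgebraic subset of a line that contains no interval is finite.

The models with $D'\neq D$ form a semialgebraic set of dimension at most $p$. The function $F'$ is semialgebraic in the parameters and the energy.

Consider first those models that agree with $F$ on no subarc of $\Gamma_<$. Each agrees with $F$ at only finitely many energies there. The tuples consisting of such a model and $p+1$ energies of agreement therefore form a set of dimension at most $p$. Its projection to the $p+1$ energies has measure zero.

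By Theorem 1 and its proof, the remaining models are mirrors with $C'=C$, $r'=r$ and $\beta'=\beta$. Only $\theta'$ is free. By part (c), each agrees with $F$ at finitely many energies of $\Gamma_>$. The same argument, with two energies, excludes them. ∎

The corollary requires 12 values in the setting of Ref. [5]. It requires 14 in the setting of Ref. [6], where 34 bins are used. Noise-free line shapes can thus be labeled with zero error probability, among all structures at once. The label is computable in principle by quantifier elimination, although we make no claim of efficiency.

Some of the training structures can also be discarded in advance. Write $\omega_m=\rho e^{i\phi}$, $X=\omega^2/\rho^2+\rho^2/\omega^2$ and $Y=\omega^2\rho^2+1/(\omega^2\rho^2)$. On $\Gamma_>$ we have $|D_m|^2=(X+2-4\cos^2\phi)(Y+2)$, and reflection (1) exchanges $X$ and $Y$. Therefore

$$|D_m|^2-|D_m^{(1)}|^2=4\cos^2\phi\,(\rho^{-2}-\rho^2)(\omega^2-\omega^{-2}).$$

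This is negative on sheet III, where $\rho>1$. Structures with only sheet-III poles (Labels 02, 05 and 11 of Ref. [5]) thus have $|S_{11}|>1$ and violate unitarity.

### 3.2 Arbitrary production vertices

For non-real $s_0\in\Omega$, let $n_{\rm II},n_{\rm III},n_{\rm IV}\in\{0,1\}$ indicate the poles at $s_0$ on each sheet. Call a pole $\omega_0$ on sheet II or IV *dark* if $N\cdot\bar N$ vanishes there, and *bright* otherwise. For $L=1$, a pole is dark when its residue in $N/D$ vanishes at $\omega_0$ or at $-\omega_0^*$. Being dark is a fine-tuning of one complex number.

**Theorem 2.** *Among all models satisfying (H1)–(H3) on $\Omega$, the following hold.*

*(a) The line shape on any interval above the $\overline KN$ threshold determines $\eta^2$. It also determines $n_{\rm III}$ and $n_{\rm II}+n_{\rm IV}$ at every non-real $s_0\in\Omega$. In particular, it determines the number and the energies of all poles, including dark ones.*

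*(b) Adding any interval between the thresholds determines the sheet of every bright pole.*

*(c) Suppose that a pole is dark and $n_{\rm II}+n_{\rm IV}=1$ at its energy. Then another model has the same line shape on the whole physical region, with this pole moved between sheets II and IV and all other poles unchanged.*

If $n_{\rm II}+n_{\rm IV}=2$, part (a) already fixes both sheets. The theorem therefore lists every ambiguity in the poles.

*Proof.* (a) The data fix $G_>$, and hence $\eta^2$ by Lemma 2. At the point of sheet I above $s_0$, we have $q_1q_2D\neq0$. The orders of $D^{(1)}$, $D^{(2)}$ and $D^{(12)}$ there are $n_{\rm II}$, $n_{\rm IV}$ and $n_{\rm III}$. Counting poles as negative orders, we obtain

$$\operatorname{ord}\eta^2=n_{\rm II}+n_{\rm IV}-n_{\rm III},\qquad \operatorname{ord}(1-\eta^2)=2\operatorname{ord}w-n_{\rm III}.$$

The parity of the second order gives $n_{\rm III}$. The first order then gives $n_{\rm II}+n_{\rm IV}$.

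(b) The data now also fix $G_<$. At a bright sheet-II pole, $G_<$ is singular by Eq. (5). In a model with no pole at that point, both $D'$ and $D'^{(1)}$ are nonzero there, so $G'_<$ is regular.

At a bright sheet-IV pole, $G_<$ has a pole of order $1+n_{\rm III}$. A model with no pole at that point has the same $n_{\rm III}$ by (a). Its $G'_<$ has a pole of order at most $n_{\rm III}$. In both cases the line shapes differ.

(c) We use a vector form of the zero flipping familiar from phase retrieval. Put

$$D'=\varphi D,\qquad \varphi=\frac{(\omega+\omega_0)(\omega-\omega_0^*)}{(\omega-\omega_0)(\omega+\omega_0^*)}.$$

This moves the zeros $\omega_0,-\omega_0^*$ to $-\omega_0,\omega_0^*$, which lie on the other sheet at the same energies. Since $\bar\varphi=\varphi$ and $\varphi\varphi^{(12)}=1$, we have $\bar D'=D'$ and $R'=R$. So (H1) and (H2) hold for $D'$.

Let $\kappa=q_2(\omega_0)$, so that $q_2(-\omega_0^*)=-\kappa^*$. Darkness says that $N(\omega_0)$ and $N(-\omega_0^*)$ are orthogonal in $\mathbb C^L$. Let $\Pi$ be the orthogonal projector onto the span of $N(-\omega_0^*)$, and define

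$$N'=\frac{q_2-\kappa^*}{q_2-\kappa}\,\Pi N+\frac{q_2+\kappa}{q_2+\kappa^*}\,(1-\Pi)N .$$

The zeros of $q_2-\kappa$ are simple and lie at $\omega_0$ and $-1/\omega_0$. The vector $\Pi N$ vanishes at both, because $N^{(1)}=N$. Likewise, $(1-\Pi)N$ vanishes at both zeros of $q_2+\kappa^*$. Thus $N'$ satisfies (H3).

On $\Gamma_>$, both prefactors in $N'$ have modulus 1, as does $\varphi$. On $\Gamma_<$, $q_2$ is imaginary, so both prefactors have modulus $|q_2-\kappa^*|/|q_2-\kappa|$. For $|\omega|=1$ we also have

$$|q_2-\kappa|=\frac{\Delta\,|\omega-\omega_0|\,|\omega+\omega_0^*|}{2|\omega_0|},\qquad |q_2-\kappa^*|=\frac{\Delta\,|\omega-\omega_0^*|\,|\omega+\omega_0|}{2|\omega_0|},$$

so this modulus equals $|\varphi|$. Hence $\|N'\|=|\varphi|\,\|N\|$ on the physical region, and $F'=F$. ∎

The structures proposed for the Λ(1405) are (1 II), (2 II), (2 II, 1 III) and (3 II). By part (a), no choice of analytic production vertices makes any two of them give the same exact line shape.

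Simplicity of the poles cannot be dropped. Take $h=(q_1-\xi)(q_1+\xi^*)$ with $\operatorname{Im}\xi<0$. Replacing $(D,w,N)$ by $(h^2D,\,hh^{(1)}w,\,hh^{(1)}N)$ leaves $F$ unchanged, but adds double poles on sheets II and III.

For a coherent amplitude ($L=1$), Theorem 2 also survives an unknown background, provided that data on both sides of the threshold are used. Suppose that we observe $H_\lessgtr=G_\lessgtr+b$, where $b$ is meromorphic on $\mathcal R$ and has no $\overline KN$ cusp, meaning $b^{(2)}=b$. Eq. (5) gives $G_<G_<^{(2)}=G_>G_>^{(2)}$, and therefore

$$b=\frac{H_<H_<^{(2)}-H_>H_>^{(2)}}{H_<+H_<^{(2)}-H_>-H_>^{(2)}}.$$

The denominator is not identically zero. If it were, the pairs $(G_<,G_<^{(2)})$ and $(G_>,G_>^{(2)})$ would have equal sums and products. Then $G_>$ would equal $G_<$ or $G_<^{(2)}$, both of which are invariant under reflection (1). Eq. (6) would give $w\equiv0$, contrary to (H1).

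### 3.3 Data with errors

Exact uniqueness does not imply stability. In Eq. (2), $D_m\to4q_1^2/\Delta^2$ as $\omega_m\to i$, and this factor cancels from $S$. Every (2 II) line shape is thus a pointwise limit of (3 II) line shapes. In Eq. (4), a polynomial $N(s)$ can fit finitely many values with any $D$ that is nonzero at those energies. An inference from real data therefore needs a prior assumption. We show that a single bound is enough to limit the number of poles from below.

Let $U$ be a Jordan domain that is symmetric about the real axis, with closure in $\Omega\setminus[\epsilon_2^2,\infty)$. Assume that $D$ has no zero at real $s\in U$ on sheets I and II or their common boundary. Since $G_<^{(1)}=G_<$, the function $G_<$ on these sheets is a meromorphic function of $s$. It has exactly $2\nu$ simple poles in $U$, where $\nu$ is the number of bright sheet-II poles there. Poles on sheets III and IV do not enter.

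Map $U$ conformally onto the unit disk, keeping real points real. Let $z_i$ be the images of distinct measured energies in $U$ between the thresholds. Let $g_i$ be the measured values of $F/q_1$, with errors at most $e_i$. Define

$$\Lambda_{ij}=\frac{M^2-g_ig_j}{1-z_iz_j},\qquad E_{ij}=\frac{e_i|g_j|+e_j|g_i|+e_ie_j}{1-z_iz_j}.$$

**Theorem 3.** *If $|G_<|\le M$ on $\partial U$, then $\Lambda$ has at most $2\nu$ eigenvalues below $-\|E\|$. Three such eigenvalues therefore prove that there are at least two sheet-II poles. Equality holds for suitable energies in any given interval and sufficiently small errors.*

Counting poles by the negative eigenvalues of a Pick matrix is classical [15], and noisy Pick matrices are used in lattice QCD [16]. Our contribution here is only to identify $G_<$ as the function to which the count applies.

*Proof.* On the disk, write $G_<=M\psi/B$, where $B$ is the real Blaschke product of degree $2\nu$ that vanishes at the poles. The maximum principle gives $|\psi|\le1$. On the Hardy space $H^2$, consider the form

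$$Q(f)=\|m_B^*f\|^2-\|m_\psi^*f\|^2,$$

where $m$ denotes multiplication. The kernels $k_z(\zeta)=1/(1-z^*\zeta)$ satisfy $m_\psi^*k_z=\psi(z)^*k_z$. The matrix of $Q$ on the $k_{z_i}$ is therefore $M^{-2}B(z_i)\Lambda^0_{ij}B(z_j)$, where $\Lambda^0$ is built from the exact values.

The form $Q$ is nonnegative on $BH^2$, which has codimension $2\nu$. So $\Lambda^0$ has at most $2\nu$ negative eigenvalues. Since $|\Lambda_{ij}-\Lambda^0_{ij}|\le E_{ij}$, we have $\|\Lambda-\Lambda^0\|\le\|E\|$. Weyl's inequality gives the bound.

Conversely, $Q$ is negative definite on the span of the kernels at the $2\nu$ zeros of $B$, because $\psi$ is nonzero at those points. The kernels at points of any interval span a dense subspace. Hence finitely many of them already give $2\nu$ negative eigenvalues of $\Lambda^0$. The corresponding eigenvalues of $\Lambda$ lie below $-\|E\|$ once the errors are small enough. ∎

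## 4. Conclusions

We replaced the approximate classification of at most 20 pole structures by exact statements for any number of poles. In the independent-pole model with a nonzero inelastic term, the line shape determines all poles and their sheets, and finitely many values suffice. For general analytic production, one spectrum determines the inelasticity, the number of poles and their energies. It also determines their sheets, except for the exchange of sheets II and IV at a dark pole. The disagreement between Refs. [5] and [6] is therefore not caused by an exact degeneracy.

These results do not decide which structure the Λ(1405) has. Theorems 1 and 2 assume exact values. We have not applied Theorem 3 to data, and its precision requirement may be beyond present measurements. The general model also describes a single isospin amplitude, so it suits $\Sigma^0\pi^0$ better than the charged spectra, where isospin 1 interferes. The next steps are to include that interference and to apply Theorem 3 to the $\Sigma^0\pi^0$ spectrum, with binning and resolution included in the errors.
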